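\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cHH}{\mathcal{HH}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
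\newcommand{\bs}{\mathbf{s}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Spec}{Spec}

\title{Quantum mirrors and prismatic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Counts of higher-genus curves on a log Calabi--Yau surface quantize its mirror, with quantum parameter $q=e^{i\hbar}$. We prove that this $q$ is the parameter of the $q$-de Rham cohomology of Bhatt and Scholze. At every prime and every root of unity, the d\'ecalage of the Hochschild complex of the quantum mirror is isomorphic, as a sheaf, to the prismatic complex of the classical mirror. Conversely, this property determines the quantum wall-crossing functions up to units and $p$-adic shifts. The results hold for symplectic cluster varieties of any dimension, and they descend the $q$-de Rham cohomology of these varieties to a ring of Laurent polynomials.
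\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper relates quantization in mirror symmetry to integral $p$-adic Hodge theory. Gross, Hacking and Keel \cite{GHK1} build the mirror of a log Calabi--Yau surface from counts of rational curves. Bousseau \cite{Bou} deforms it to a non-commutative space by counting curves of every genus. Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU} identify the trace on the deformed algebra with a series of descendant logarithmic Gromov--Witten invariants. Throughout, the genus parameter $\hbar$ enters only through $q=e^{i\hbar}$, and the algebra is defined over $\ZZ[q^{\pm1/2}]$. On the enumerative side, this is what the GW/DT correspondence leads one to expect. We ask what the variable $q$, with its integral structure and its roots of unity, means for the commutative mirror.

We show that it is the variable of \emph{$q$-de Rham cohomology}. This is a canonical deformation of the de Rham cohomology of a smooth $p$-adic formal scheme, conjectured by Scholze \cite{Sch} and constructed by Bhatt and Scholze \cite{BS} as an instance of prismatic cohomology. Its definition involves neither a symplectic form nor a count of curves.

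Fix a lattice $M$ of rank $2d$ with a unimodular alternating form $\wedge$, and primitive vectors $m_1,\dots,m_n\in M$. For $d=1$ these data describe a toric model of a Looijenga pair $(Y,D)$, with exceptional curves $E_1,\dots,E_n$; every Looijenga pair has such a model after corner blow-ups. For general $d$ they form a seed of a symplectic cluster variety. We attach two complexes to them.

\subsection{The Hochschild complex of the quantum mirror}

Put
\[
\Lambda=\ZZ[v^{\pm1},t_1^{\pm1},\dots,t_n^{\pm1}],\qquad q=v^2,\qquad \tau_j=-vt_j .
\]
Let $\TT$ be the quantum torus, with $\Lambda$-basis $\hat z^a$ for $a\in M$ and product $\hat z^a\hat z^b=v^{a\wedge b}\hat z^{a+b}$. The multiple covers of $E_j$ of all genera contribute the Hamiltonian
\begin{equation}\label{eq:ham}
\hat H_j=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,\frac{t_j^k\,\hat z^{km_j}}{v^k-v^{-k}} ,
\end{equation}
and these Hamiltonians generate the quantum scattering diagram. Consider the algebras
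\[
\UU_j=\TT\cap e^{\hat H_j}\,\TT\,e^{-\hat H_j}
\]
of Laurent polynomials which stay Laurent across one initial wall. At $v=1$, the algebra $\TT$ becomes the ring of functions on a torus $T$ over $\ZZ[\tau_1^{\pm1},\dots,\tau_n^{\pm1}]$, and $\UU_j$ that of a smooth affine scheme $U_j\supset T$. Let $X$ be obtained by gluing the $U_j$ along $T$. For $d=1$ this is the cluster model of the mirror family; see \cite{GHK2,AB}. By the \emph{quantum mirror} we mean the corresponding gluing of the $\UU_j$ along $\TT$.

Fix a maximal ideal $\fm\subset\ZZ[v^{\pm1}]$. Let $p$ be the characteristic of its residue field, and let $\ell$ be the order of $q$ in that field. We assume that $v^{\ell^2}\equiv1 \pmod\fm$. This is automatic for even $\ell$, and for odd $\ell$ it is a choice of square root of $q$. Thus every closed point of $\Spec\ZZ[q^{\pm1}]$ is allowed. Let $B$ be the $\fm$-adic completion of $\Lambda$, and put $Q=q^\ell$.

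Let $\fX$ be the $p$-adic formal scheme over $B/(Q-1)$ obtained from $X$ by the base change $\tau_j\mapsto\tau_j^\ell$. Write $\bar X,\bar T,\bar U_j$ for the reductions modulo $\fm$ of $\fX$ and its charts. The completed quantum mirror is a sheaf $\cA$ of $B$-algebras on $\bar X$. Our first complex is its completed Hochschild homology complex
\[
\cHH\in D(\bar X,B);
\]
see Section~\ref{sec:loc}. It lies in cohomological degrees $[-2d,0]$.

\subsection{The prismatic complex of the classical mirror}

Give $B$ the Frobenius lift $\phi(v)=v^p$, $\phi(\tau_j)=\tau_j^p$, and write $[b]=(Q^b-1)/(Q-1)$. Our second complex is the $q$-de Rham complex of $\fX$ over $B$ with parameter $Q$, denoted by
\[
Q\Omega_{\fX}\in D(\bar X,B).
\]
It is the prismatic complex of the Frobenius twist of $\fX$ over the prism $(B,[p])$; see \cite[Theorem~16.18]{BS}. In local coordinates it is obtained from the de Rham complex by replacing the derivative with $x^b\mapsto[b]x^{b-1}$. The isomorphisms between different coordinate systems exist only in the derived category, and they are constructed indirectly.

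Let $L\eta_{Q-1}$ be the d\'ecalage functor of \cite[Section~6]{BMS}. On a complex without $(Q-1)$-torsion whose differentials are divisible by $Q-1$, it simply divides the differentials by $Q-1$. Over the torus, both of our complexes are computed by Koszul complexes, and there is a canonical isomorphism
\[
\Phi_T\colon Q\Omega_\fX|_{\bar T}\longrightarrow L\eta_{Q-1}(\cHH[-2d])|_{\bar T};
\]
see Lemma~\ref{lem:torus}. Our main result is that it extends to the whole mirror.

\begin{maintheorem}\label{thm:A}
For every seed and every $\fm$ as above, $\Phi_T$ extends to an isomorphism
\[
\Phi\colon Q\Omega_{\fX}\xrightarrow{\ \sim\ }L\eta_{Q-1}\bigl(\cHH[-2d]\bigr)\qquad\text{in }D(\bar X,B).
\]
\end{maintheorem}

There is no positivity assumption on $(Y,D)$, and all primes are allowed, including $p=2$. Since this is an isomorphism of sheaves, it applies to every open subset of $\bar X$ and to cohomology with supports.

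The theorem depends on the exact form of \eqref{eq:ham}. The algebra $\UU_j$ is generated by certain monomials together with one element $u^{-1}(1-y)$, where $y=\tau_j\hat z^{m_j}$ and $uy=qyu$. Take $\fm=(p,v-1)$, and choose $f_j$ in the completion of $B[y^{\pm1}]$ with $f_j\equiv1-y \pmod{v-1}$. Replacing $u^{-1}(1-y)$ by $u^{-1}f_j(y)$ gives another quantization of $X$. It agrees with $\cA$ over $\bar T$. Let $\cHH_f$ be its Hochschild complex.

\begin{maintheorem}\label{thm:B}
The map $\Phi_T$ extends to an isomorphism $q\Omega_\fX\cong L\eta_{q-1}(\cHH_f[-2d])$ if and only if each $f_j$ is a unit multiple of $1-q^{a_j}y$ for some $a_j\in\ZZ_p$.
\end{maintheorem}

Units do not change the algebra. So, up to the shifts $t_j\mapsto q^{a_j}t_j$, the prismatic cohomology of the commutative mirror selects the same quantization as the higher-genus multiple cover formula does.

\subsection*{Consequences for the mirror family}

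Scholze has asked whether a version of $q$-de Rham cohomology descends from power series in $q-1$ to the Habiro ring; see \cite[Question~1.1]{Wag2}. For mirror families it descends further, to Laurent polynomials. Let $K\in D(\Lambda)$ be the homotopy limit of the $n$ maps
\[
L\eta_{q-1}\bigl(\HH(\UU_j/\Lambda)[-2d]\bigr)\longrightarrow L\eta_{q-1}\bigl(\HH(\TT/\Lambda)[-2d]\bigr).
\]

\begin{maincorollary}\label{cor:C}
For every prime $p$, the derived $(p,v-1)$-completion of $K$ is isomorphic to $R\Gamma(\bar X,q\Omega_\fX)$.
\end{maincorollary}

Now let $d=1$ and $\fm=(p,v-1)$. In genus zero, the Frobenius structure theorem expresses descendant invariants as periods of the mirror over the compact cycle of $T$. The $q$-de Rham version of this period is the map
\[
\Res\colon H^2(\bar X,q\Omega_\fX)\longrightarrow B
\]
which restricts a class to $\bar T$ and takes the constant term of a representing logarithmic $2$-form. For contact orders $\vartheta=(r_1,\dots,r_s)$, let $N^\beta_{g,\vartheta}$ be the genus $g$ logarithmic invariant of \cite{KSU}, with insertion $(-1)^g\lambda_g\,\mathrm{ev}^*(\mathrm{pt})\,\psi^{s-2}$. Let $\hat\vartheta_r$ denote the quantum theta functions, expanded in the chart of the seed.

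\begin{maincorollary}\label{cor:D}
There is a $\Lambda$-linear map $\cl\colon\bigcap_j\UU_j\to H^2(\bar X,q\Omega_\fX)$ with the following property. If $\hat\vartheta_{r_1},\dots,\hat\vartheta_{r_s}$ are Laurent polynomials, then they lie in $\bigcap_j\UU_j$, and
\[
s!\sum_{\beta,g}N^\beta_{g,\vartheta}\,\hbar^{2g}\prod_jt_j^{\beta\cdot E_j}
=\Res\,\cl\Bigl(\sum_{\omega\in S_s}\hat\vartheta_{r_{\omega(1)}}\cdots\hat\vartheta_{r_{\omega(s)}}\Bigr).
\]
The right-hand side lies in $\Lambda$ and is evaluated at $v=e^{i\hbar/2}$.
\end{maincorollary}

The Laurent hypothesis depends only on the classical theta functions, by \cite[Theorem~1.2]{DM}. For positive pairs it is part of the full Fock--Goncharov conjecture, for which see \cite{KW}. The corollary interprets the invariants as prismatic periods. It does not compute them anew, since $\cl$ is defined using the quantization.

To prove Theorem~\ref{thm:A}, we identify the Hochschild complex of each chart with an explicit complex of $q$-differences. Restriction from $U_j$ to $T$ then reduces to the substitution $s^b\mapsto(y;q)_b$, a $q$-analogue of the change of coordinate $s=1-y$. We must show that this substitution is the change of coordinate of Bhatt and Scholze. The main step, Proposition~\ref{prop:key}, shows for $\ell=1$ that $s^b-(y;q)_b$ is divisible by $[b]$ in their $q$-divided power envelope, and that the quotient depends $p$-adically continuously on $b$. Divisibility gives a homotopy, and continuity makes it a homotopy of sheaves.

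\subsection{Future directions}

\subsubsection{Products and toric models}
Theorem~\ref{thm:A} compares sheaves of complexes of $B$-modules. We do not prove that $\Phi$ is unique, multiplicative or independent of the toric model. The map it induces on cohomology sheaves modulo $[p]$ is unique, because these are vector bundles by the Hodge--Tate comparison of \cite{BS}, and $\bar T$ is dense.

\subsubsection{Habiro cohomology}
Theorem~\ref{thm:A} treats one closed point at a time. We expect the Habiro completion of the Hochschild complex to agree with the Habiro--Hodge complex of \cite{Wag2} wherever the latter is defined.

\subsubsection{K3 surfaces}
Mirrors of type III degenerations of K3 surfaces are built from the same local charts. Their covers have non-trivial triple intersections, so a comparison would require higher homotopies which we do not construct.

\subsection{Related work}
\begin{itemize}
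\item In characteristic zero, with $\hbar$ inverted, the Hochschild homology of a symplectic quantization is de Rham cohomology; see \cite{Bry,NT}. Liu and Liu \cite{LL} use comparisons of this kind for quantum cluster algebras, both at $q=1$ and at other roots of unity. These comparisons do not see the integral structure studied here.
\item For differential operators and related quantizations over $\ZZ/p^k$, the centre and the Hochschild cohomology are described by Witt vectors and de Rham--Witt forms in \cite{SV,Tik}. The identity at roots of unity which we use in Proposition~\ref{prop:key} is the one behind the quantum Frobenius map of \cite{FG}.
\item Koszul complexes for quantum planes and $q$-Weyl algebras are classical; see \cite{Wam,GG}. Gerstenhaber and Giaquinto suggest in \cite{GG} that their cohomology at roots of unity may have arithmetic meaning.
\item The $q$-Hodge complexes of Section~\ref{sec:hodge} are due to Pridham \cite{Pri}. Wagner \cite{Wag2} globalises them and descends them to the Habiro ring for all smooth schemes, after inverting the primes up to the dimension. Garoufalidis and Wheeler \cite{GW} construct explicit $q$-hypergeometric classes. Our varieties are special, but no prime is inverted and the model needs no completion.
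\item According to \cite[Section~1]{Wag1}, Chatzistamatiou constructed a homotopy equivalence between the $q$-de Rham complexes of the affine line in the coordinates $x$ and $x-1$. We need to identify an explicit map of this kind with the canonical one, as a map of sheaves.
\end{itemize}

\section{Quantum mirrors and their Hochschild complexes}

The reader may take $\ell=1$ on a first reading.

\subsection{Cluster charts}

\begin{setting}\label{set:chart}
Fix $j$, and choose $e\in M$ with $e\wedge m_j=1$. Then $M$ is the orthogonal sum of $\ZZ e\oplus\ZZ m_j$ and a unimodular lattice $M'$. Let $\TT'$ be the quantum torus of $M'$. Put
\[
u=\hat z^e,\qquad y=\tau_j\hat z^{m_j},\qquad w=u^{-1}(1-y),\qquad R=\Lambda[y^{\pm1}]\otimes\TT',
\]
and write $P_b(y)=(y;q)_b=\prod_{i=0}^{b-1}(1-q^iy)$. We have
\begin{equation}\label{eq:rel}
uy=qyu,\quad yw=qwy,\quad uw=1-y,\quad wu=1-y/q,\quad u^aw^b=u^{a-b}P_b(y).
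\end{equation}
\end{setting}

Conjugation by $e^{\hat H_j}$ fixes $R$. It sends $u^{-1}$ to $u^{-1}\exp(u\hat H_ju^{-1}-\hat H_j)=w$. Comparing the coefficients of each power of $u$ gives
\begin{equation}\label{eq:U}
\UU_j=\bigoplus_{a\ge0}u^aR\ \oplus\ \bigoplus_{b>0}u^{-b}P_b(y)R .
\end{equation}
The elements $u,w$ generate the $q$-Weyl algebra $W$, with relation $uw-qwu=1-q$ and basis $u^aw^b$ for $a,b\ge0$. We have Ore localisations $\UU_j=W[y^{-1}]\otimes\TT'$ and $\TT=\UU_j[u^{-1}]$.

Classically, $U_j$ is the product of a torus with the open set $\{uw\ne1\}$ of the plane, and $T=\{u\neq0\}$. The glued scheme $X$ need not be separated, which will not matter.

We use bold letters $\bz^a,\bu,\bw,\by$ for the corresponding functions on $\fX$, so that $\by=\tau_j^\ell\bz^{m_j}$ and $\bu\bw=1-\by$. Modulo $\fm$, the elements $\hat z^{\ell a}$ are central. They multiply like commutative monomials because $v^{\ell^2}\equiv1$. Moreover $P_\ell(y)\equiv1-y^\ell$. Hence
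\[
\bz^a\mapsto\hat z^{\ell a},\qquad \bu\mapsto u^\ell,\qquad\bw\mapsto w^\ell,\qquad\by\mapsto y^\ell
\]
embeds $\cO(\bar T)$ and $\cO(\bar U_j)$ in the centres of $\TT/\fm$ and $\UU_j/\fm$.

\subsection{Localisation}\label{sec:loc}

We will define maps by formulas on monomials, so we need a criterion for such a map to induce a map of sheaves. Let $V$ be an affine scheme over $B/\fm B$. Let $A$ be a $B$-algebra with an embedding of $\cO(V)$ in the centre of $A/\fm A$. Write $\tilde g\in A$ for any lift of $g\in\cO(V)$.

\begin{lemma}\label{lem:powers}
For $k\ge N-1$, the class of $\tilde g^{p^k}$ in $A/\fm^NA$ is central and independent of the lift.
\end{lemma}

\begin{proof}
If $a$ is central modulo $\fm$ and $x\in\fm^iA$ with $i\geq 1$, then
\[
\sum_{r=0}^{p-1}a^rxa^{p-1-r}\equiv pa^{p-1}x\equiv0\pmod{\fm^{i+1}}.
\]
It follows that $(a+x)^p\equiv a^p$ modulo $\fm^{i+1}$. Taking $x=[a,b]$ shows that if $a$ is central modulo $\fm^i$, then $a^p$ is central modulo $\fm^{i+1}$. Now use induction.
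\end{proof}

The central elements of $A/\fm^NA$ which reduce into $\cO(V)$ form a commutative ring. Its map to $\cO(V)$ has nilpotent kernel, and the image contains all $p^N$-th powers. So its spectrum is homeomorphic to $V$. For an $A$-module $E$, the quotient $E/\fm^NE$ therefore defines a sheaf on $V$, whose sections over $\{g\ne0\}$ are obtained by inverting $\tilde g^{p^N}$. We call the limit over $N$ the \emph{sheaf associated with $E$}. Its global sections are the completion of $E$, and it has no higher cohomology on affine opens.

\begin{definition}
Let $(V',A')$ be a second such pair with a morphism $V'\to V$, and let $E'$ be an $A'$-module. A $B$-linear map $F\colon E\to E'$ is \emph{local} if, for every $g\in\cO(V)$ and every $N$, we have for all large $k$
\[
F(\tilde g^{p^k}x)\equiv\tilde g^{p^k}F(x)\pmod{\fm^N}\qquad\text{for all }x\in E .
\]
On the right, $\tilde g\in A'$ is a lift of the pullback of $g$.
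\end{definition}

A local map induces a map of the associated sheaves, compatibly with sums and composition. It suffices to test locality on generators of $\cO(V)$. Indeed, suppose that the congruence holds for $g$ and $h$ with some $k\ge N$. Then modulo $\fm^N$ the map $F$ commutes with all powers of $\tilde g^{p^k}+\tilde h^{p^k}$ and of $\tilde g^{p^k}\tilde h^{p^k}$. These elements lift $(g+h)^{p^k}$ and $(gh)^{p^k}$, so Lemma~\ref{lem:powers} gives the condition for $g+h$ and $gh$. Left and right multiplications in $A$ are local.

The sheaves associated with the algebras $\UU_j\otimes_\Lambda B$ all restrict on $\bar T$ to the sheaf associated with $\TT\otimes_\Lambda B$. They glue to the sheaf of algebras $\cA$. We define $\cHH$ as the derived limit over $N$ of the sheafified Hochschild chain complexes of $\cA/\fm^N$ over $B/\fm^N$. From now on we use the same notation for a complex of modules with local differentials and for the associated complex of sheaves.

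\subsection{The $q$-Hodge complexes}\label{sec:hodge}

Consider a commutative polynomial ring over $B$ in a set $S$ of variables, some of which may be inverted. For $x\in S$, let $\gamma_x$ be the automorphism which multiplies $x$ by $q$ and fixes the other variables. Put $e_x=dx/x$. The complex $\Hdg_q(S)$ has the same terms as the de Rham complex, and its differential is
\[
f\,e_I\longmapsto\sum_{x\in S}(\gamma_xf-f)\,e_x\wedge e_I .
\]
If $x\in I$ is not inverted, then $f$ is required to be divisible by $x$.

The monomials whose exponents are all divisible by $\ell$ span a direct summand. Writing $\mathbf x=x^\ell$ and identifying $e_{\mathbf x}$ with $e_x$, this summand is the complex $\Hdg_Q(\mathbf S)$ in the bold variables. We take associated sheaves with respect to the bold variables. The operators $\gamma_x^{\pm1}$ are then local, because $Q^{p^k}\to1$. So are the inclusion $\iota$ of the summand and the projection $\pi$ onto it.

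\begin{lemma}\label{lem:summand}
The maps $\iota$ and $\pi$ are inverse homotopy equivalences of complexes of sheaves.
\end{lemma}

\begin{proof}
Decompose the complement according to the exponents modulo $\ell$. On each piece, some variable $x$ has exponent $a\not\equiv0$, and then $q^a-1$ is a unit of $B$. Removing $e_x$ and dividing by $q^a-1$ is a local contracting homotopy.
\end{proof}

We need two chain maps. First, invert $u$ and put $s=uw$. The automorphisms attached to the coordinates $(u,w)$ are $\gamma_u\gamma_s$ and $\gamma_s$ in terms of those attached to $(u,s)$. It follows that
\begin{equation}\label{eq:sigma}
\begin{gathered}
\sigma(f)=f,\qquad\sigma(fe_u)=\gamma_s^{-1}(f)\,e_u,\qquad\sigma(fe_w)=fe_s-\gamma_s^{-1}(f)\,e_u,\\
\sigma(fe_u\wedge e_w)=\gamma_s^{-1}(f)\,e_u\wedge e_s
\end{gathered}
\end{equation}
defines an isomorphism $\sigma\colon\Hdg_q(u,w)\to\Hdg_q(u,s)$. Second, we have the identity
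\begin{equation}\label{eq:P}
P_b(y)=(1-y)P_{b-1}(qy)=(1-q^{b-1}y)P_{b-1}(y).
\end{equation}
It shows that the formulas
\begin{equation}\label{eq:eps}
\varepsilon(s^b)=P_b(y),\qquad\varepsilon(s^be_s)=-yP_{b-1}(qy)\,e_y
\end{equation}
define a chain map $\varepsilon\colon\Hdg_q(s)\to\Hdg_q(y)$. Put
\[
\rho=(\id\otimes\varepsilon)\circ\sigma\colon\Hdg_q(u,w)\longrightarrow\Hdg_q(u,y).
\]

\subsection{Hochschild complexes of the charts}\label{sec:HH}

We display formulas for $d=1$. For general $d$, choose a symplectic basis of $M'$ and tensor every complex with $d-1$ copies of the complex of the two-dimensional torus. All restriction maps are the identity on these extra factors.

Let $A$ be generated by $a,b$ with the single relation $ab-qba=c$, where $c$ is a scalar. Its Koszul complex is a free bimodule resolution of length two. For $c=0$, see \cite{Wam}; the general case follows by passing to the associated graded algebra. The Hochschild homology of a bimodule $E$ is thus computed by
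\begin{equation}\label{eq:koszul}
C(a,b;E)=\bigl[E\,r\longrightarrow E\,da\oplus E\,db\longrightarrow E\bigr],
\end{equation}
with differentials
\[
x\,r\mapsto(bx-qxb)\,da+(xa-qax)\,db,\qquad x\,da\mapsto[x,a],\qquad x\,db\mapsto[x,b].
\]
We place it in degrees $0,1,2$. The resolution remains one after Ore localisation and after reduction modulo $\fm^N$. Hence $\cHH[-2]$ is represented by $C(u,w;\cA)$ on $\bar U_j$ and by $C(u,y;\cA)$ on $\bar T$.

Identify commutative monomials with the ordered monomials $u^aw^b$ of $W$ and $u^ay^b$ of $\TT$. Both identifications are bijective. They are local by Lemma~\ref{lem:powers}. On $\TT$ we have $\gamma_u(f)=y^{-1}fy$ and $\gamma_y(f)=ufu^{-1}$.

\begin{proposition}\label{prop:charts}
There is an isomorphism $\kappa_T\colon\Hdg_q(u,y)\to C(u,y;\cA)$ of complexes of sheaves on $\bar T$, given by
\begin{align*}
f&\mapsto-fy^{-1}u^{-1}\,r,& fe_u&\mapsto\gamma_u^{-1}(f)u^{-1}\,du,\\
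fe_y&\mapsto fy^{-1}\,dy,& fe_u\wedge e_y&\mapsto\gamma_u^{-1}(f).
\end{align*}
There is an isomorphism $\kappa_U\colon\Hdg_q(u,w)\to C(u,w;\cA)$ on $\bar U_j$, given by
\begin{align*}
u^aw^b&\mapsto u^aw^by^{-1}\,r,& u^aw^be_u&\mapsto q^{b-a}u^{a-1}w^b\,du,\\
u^aw^be_w&\mapsto u^aw^{b-1}\,dw,& u^aw^be_u\wedge e_w&\mapsto-q^{b-a-1}u^{a-1}w^{b-1}y .
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq:rel}, the boundary of $-fy^{-1}u^{-1}r$ is
\[
(f-\gamma_u^{-1}f)u^{-1}\,du+(\gamma_yf-f)y^{-1}\,dy.
\]
The boundaries of $gu^{-1}du$ and $gy^{-1}dy$ are $g-\gamma_yg$ and $g-\gamma_u^{-1}g$. So $\kappa_T$ is a chain map.

In $C(u,w;\cA)$, the boundary of $fy^{-1}r$ is $[w,f]y^{-1}du+q[f,u]y^{-1}dw$. From \eqref{eq:rel} we get
\[
[w,u^aw^b]=q^{b-a}(q^a-1)u^{a-1}w^by,\qquad[u^aw^b,u]=q^{-1}(q^b-1)u^aw^{b-1}y .
\]
These two identities show that $\kappa_U$ commutes with both differentials.

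In the basis $du,dw$, each component of $\kappa_U$ is a composite of the ordering bijection, powers of the $\gamma_x$, and multiplication by a unit of $\cA$. The same holds for $\kappa_T$. So all components are isomorphisms of sheaves.
\end{proof}

\begin{proposition}\label{prop:restriction}
The map $\rho$ is local. Under $\kappa_U$ and $\kappa_T$, it represents the identification between the two models of $\cHH[-2]$ on $\bar T$.
\end{proposition}

\begin{proof}
The identification is induced by any map between the two bimodule resolutions of $\TT$ which lifts the identity. Using \eqref{eq:rel}, one checks that
\[
x\mapsto x,\qquad x\,du\mapsto x\,du,\qquad x\,dw\mapsto-wxu^{-1}du-xu^{-1}dy,\qquad x\,r\mapsto-xu^{-1}r
\]
is a chain map $C(u,w;E)\to C(u,y;E)$ for every $\TT$-bimodule $E$. So it comes from such a map of resolutions. Conjugating it by $\kappa_U$ and $\kappa_T$ gives the local map $\rho'$ with
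\begin{align*}
\rho'(u^aw^b)&=u^{a-b}P_b(y),\\
\rho'(u^aw^be_u)&=u^{a-b}P_b(y/q)\,e_u,\\
\rho'(u^aw^be_w)&=-u^{a-b}\bigl((q^{a-b}-y/q)P_{b-1}(y)\,e_u+yP_{b-1}(qy)\,e_y\bigr),\\
\rho'(u^aw^be_u\wedge e_w)&=-q^{-1}u^{a-b}yP_{b-1}(y)\,e_u\wedge e_y .
\end{align*}
It agrees with $\rho$ in degree zero. By \eqref{eq:P}, the values of $\rho'-\rho$ on the other three elements are $q^{-b}u^{a-b}$ times
\[
(q^b-1)P_{b-1}(y)\,e_u,\qquad-(q^a-1)P_{b-1}(y)\,e_u,\qquad\bigl(P_{b-1}(qy)-P_{b-1}(y)\bigr)e_u\wedge e_y ,
\]
where the first is read as zero for $b=0$. Hence $\rho'-\rho=dh+hd$, where $h$ vanishes in degrees $0$ and $1$ and
\[
h(u^aw^be_u\wedge e_w)=-q^{-b}u^{a-b}P_{b-1}(y)\,e_u .
\]
Since $u^{a-b}P_{b-1}(y)=u^{a-1}w^{b-1}$ in $\TT$, the map $h$ is a scalar times a composite of ordering maps and $\gamma_w^{-1}$. So $h$ is local, and therefore so is $\rho$.
\end{proof}

\section{Changes of coordinates in $q$-de Rham cohomology}

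\subsection{Framings}

We use the following results from \cite[Section~16]{BS}, with $Q$ in the role of their $q$. The $\delta$-ring $B$ is flat over $\ZZ_p[[Q-1]]$, so $(B,(Q-1))$ is a $Q$-PD pair in their sense.

Let $F$ be a completed localisation of a polynomial ring over $B$ in variables $\mathbf S$, with $\phi(\mathbf x)=\mathbf x^p$ for $\mathbf x\in\mathbf S$. Suppose that $F$ surjects, with kernel $J$, onto the ring of an affine open of $\fX$. We call this a \emph{framing}. In all our framings, $J$ is generated by $Q-1$ and a sequence which is regular modulo $\fm$.

\begin{theorem}[{\cite[Lemmas 16.10 and 16.21, Theorem 16.22]{BS}}]\label{thm:BS}
The pair $(F,J)$ has a universal map to a $Q$-PD pair. Its ring $D$, the \emph{envelope}, has the following properties.
\begin{enumerate}
\item It is an $\fm$-complete $\delta$-ring, completely flat over $B$, and $\phi(J)\subset[p]D$. The quotient $D/(Q-1)$ is the $p$-completed divided power envelope of $J$ in $F/(Q-1)$.
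\item The automorphism $\gamma_{\mathbf x}\colon\mathbf x\mapsto Q\mathbf x$ extends uniquely to $D$, and it is the identity modulo $(Q-1)\mathbf x$.
\item Let $\DR(\mathbf S;D)$ be the complex $\Hdg_Q(\mathbf S)$ with coefficients in $D$, with its differential divided by $Q-1$. It computes $Q\Omega$, functorially for maps of framings which send variables to variables.
\end{enumerate}
\end{theorem}

By the description of $D/(Q-1)$, the envelope commutes, up to completion, with localisation and with adjoining invertible variables to both $F$ and $F/J$. Localising a framing therefore gives a complex of sheaves which represents $Q\Omega_\fX$.

If $J=(Q-1)$, then $D=F$, and we write $\DR(\mathbf S)=L\eta_{Q-1}\Hdg_Q(\mathbf S)$. To compare two coordinate systems, one maps both into a framing whose variables contain both.

\subsection{Monomial changes of coordinates}

Let $\cO$ be the sheaf on $\bar T$ associated with the commutative ring $B[M]$. Let $b\in M$ act on $\bz^a$ by $Q^{b\wedge a}$. A \emph{monomial coordinate system} $\mathbf S$ consists of the $\bz^a$ for $a$ in a basis of $M$, each possibly multiplied by a monomial in the $\tau_j$. For such a system, $\Hdg_Q(\mathbf S)$ is a Koszul complex computing the group cohomology $R\Gamma(M,\cO)$.

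\begin{lemma}\label{lem:monomial}
The resulting isomorphism $Q\Omega_\fX|_{\bar T}\cong L\eta_{Q-1}R\Gamma(M,\cO)$ is independent of $\mathbf S$.
\end{lemma}

\begin{proof}
Given two systems, frame $B[M\oplus M]$ by their disjoint union, and let $D$ be the envelope of the diagonal. Its complex is $L\eta_{Q-1}R\Gamma(M\oplus M,D)$. The two comparison quasi-isomorphisms into it are inflation along the two projections.

Multiplication $B[M\oplus M]\to B[M]$ is a map of $\delta$-rings taking $J$ into $(Q-1)$. By the universal property it extends to a map $D\to\cO$, equivariant for the diagonal copy of $M$. Restriction to the diagonal subgroup now gives a common left inverse of the two inflations.
\end{proof}

\subsection{The wall-crossing congruence}

Let $D$ be the envelope of $J=(Q-1,\bs+\by-1)$ in the completion of $B[\bs,\by^{\pm1}]$. Put
\[
D'=D[y]/(y^\ell-\by)=\bigoplus_{i=0}^{\ell-1}Dy^i,
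\]
and let $\pi\colon D'\to D$ be the projection. Recall that $[b]=(Q^b-1)/(Q-1)$.

\begin{proposition}\label{prop:key}
For each $b\ge1$ there is a unique $G_b\in D'$ with
\[
\bs^b-P_{\ell b}(y)=[b]\,G_b .
\]
For every $N$ there is a $k_0$ such that $G_{b+p^k}\equiv\bs^{p^k}G_b\pmod{\fm^N}$ for all $k\ge k_0$ and all $b\ge1$.
\end{proposition}

The limit argument in Step 2 below is similar to the construction of the prismatic logarithm in \cite[Section~2]{BL}.

\begin{proof}
Let $B_0$ be the completion of $\ZZ[v^{\pm1}]$ at $\fm$. It is a regular local ring, and $p\notin\fm^2$. By Theorem~\ref{thm:BS}(1), $D'$ is a completed direct sum of copies of $B_0$. So divisibility by an element of $B_0$ can be tested coefficient by coefficient. Also, the $\fm$-adic order satisfies $\ord(\beta x)=\ord\beta+\ord x$ for $\beta\in B_0$ and $x\in D'$.

\smallskip
\emph{Step 1: divisibility.} Put $\xi_i=\phi^{i-1}([p])$, the $p^i$-th cyclotomic polynomial evaluated at $Q$. These elements lie in $\fm$ and are pairwise coprime in $B_0$. Up to a unit, $[b]$ is the product of the $\xi_i$ with $i\geq1$ and $p^i\mid b$. So it suffices to prove divisibility by each such $\xi_i$.

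By Theorem~\ref{thm:BS}(1), we have $\bs^p\equiv1-\by^p$ modulo $\xi_1$. Applying $\phi^{i-1}$ gives
\[
\bs^{p^i}\equiv1-\by^{p^i}\pmod{\xi_i}.
\]
Since $q$ has order exactly $\ell$ modulo $\fm$, the element $\xi_i$ is a unit times the $\ell p^i$-th cyclotomic polynomial evaluated at $q$. The factorisation of $1-y^{\ell p^i}$ over the roots of unity therefore gives
\[
P_{\ell b}(y)\equiv(1-\by^{p^i})^{b/p^i}\equiv\bs^b\pmod{\xi_i}.
\]

\smallskip
\emph{Step 2: exponents divisible by a large power of $p$.} The ring $D'/\fm$ is a divided power algebra in one variable over the domain $(B/\fm)[y^{\pm1}]$, and in it $\bs^p=(1-\by)^p$. So $\bs$ is a non-zero-divisor modulo $\fm$, and hence modulo $\fm^N$ by flatness. We may therefore work in the completion $E$ of $D'[\bs^{-1}]$, which is again a completed direct sum of copies of $B_0$. Put
\[
g_b=\bs^{-b}G_b,\qquad F_b=\bs^{-b}P_{\ell b}(y)=1-[b]g_b .
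\]
We must show that $g_{b+p^k}\equiv g_b$ modulo $\fm^N$, uniformly in $b$.

Let $\Gamma$ be the automorphism of $E$ which acts on $D$ as $\gamma_\by^\ell$ and sends $y$ to $Qy$. It is the identity modulo $\fm$, so $\Gamma^{p^k}$ is the identity modulo $\fm^{k+1}$. It fixes $\bs$, and
\begin{equation}\label{eq:cocycle}
F_{b+c}=F_b\,\Gamma^b(F_c).
\end{equation}
Suppose that $p^k\mid b$, so that $[b]\in\fm^k$. For $a\ge1$, expand $F_{ab}=\prod_{i=0}^{a-1}\Gamma^{ib}(F_b)$ modulo $[b]^2$. This gives
\[
\frac{[ab]}{[b]}\,g_{ab}\equiv\sum_{i=0}^{a-1}\Gamma^{ib}(g_b)\pmod{[b]} .
\]
Since $[ab]/[b]\equiv a$ modulo $[b]$, we obtain $a(g_{ab}-g_b)\in\fm^kE$. Take $b=p^k$. For $a$ prime to $p$ we get $g_{ap^k}\equiv g_{p^k}$ modulo $\fm^k$. For $a=p$ we get $g_{p^{k+1}}\equiv g_{p^k}$ modulo $\fm^{k-1}$. Hence all $g_b$ with $p^{N+1}\mid b$ are congruent modulo $\fm^N$. This proves the claim for such $b$, as soon as $k>N$.

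\smallskip
\emph{Step 3: the remaining exponents.} Suppose that $p^{N+1}\nmid b$, and let $c=p^k$ with $k>N$. By \eqref{eq:cocycle},
\[
[b+c]\,g_{b+c}=[b]\,g_b+[c]\,F_b\Gamma^b(g_c).
\]
Since $[b+c]=[b]+Q^b[c]$, it follows that $[b+c](g_{b+c}-g_b)\in[c]E\subset\fm^kE$. Now $p^{N+1}\nmid b+c$, so $[b+c]$ divides $[p^N]$ in $B_0$. Therefore $g_{b+c}-g_b$ has order at least $k-\ord[p^N]$. This bound does not depend on $b$, and it is at least $N$ for large $k$.
\end{proof}

\subsection{The change of coordinates across a wall}

On $\bar T$ we have the two coordinate systems $(\bu,\bw)$ and $(\bu,\by)$. For $d>1$, both are supplemented by the same coordinates from $M'$. The chain map $\pi\rho\iota$ between their $Q$-Hodge complexes induces a map
\[
\rho_\ell\colon\DR(\bu,\bw)\longrightarrow\DR(\bu,\by).
\]
By \eqref{eq:sigma} and \eqref{eq:eps}, it equals $(\id\otimes\varepsilon_\ell)\circ\sigma$. Here $\sigma$ is given by \eqref{eq:sigma} in the bold variables, and $\varepsilon_\ell=\pi\varepsilon\iota$ sends $\bs^b$ to $\pi P_{\ell b}(y)$.

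\begin{proposition}\label{prop:change}
The map $\rho_\ell$ represents the canonical identification between these two models of $Q\Omega_\fX$ in $D(\bar T,B)$.
\end{proposition}

\begin{proof}
Use the framing with variables $\bu,\bw,\by$ and ideal $(Q-1,\bu\bw+\by-1)$, with $\bu$ and $\by$ inverted. Put $\bs=\bu\bw$, so that $\phi(\bs)=\bs^p$. The envelope is then the completion $\tilde D$ of $D[\bu^{\pm1}]$. By Theorem~\ref{thm:BS}(3), the canonical identification is given by the two inclusions
\[
\DR(\bu,\bw)\longrightarrow\DR(\bu,\bw,\by;\tilde D)\longleftarrow\DR(\bu,\by).
\]
Formula \eqref{eq:sigma}, extended by leaving $e_\by$ unchanged, identifies the middle complex with $\DR(\bu,\bs,\by;\tilde D)$. This isomorphism restricts to $\sigma$ on the left-hand complex and to the identity on the right-hand one.

The variable $\bu$ now splits off as a tensor factor, as do the coordinates from $M'$. So it suffices to find a local homotopy between the two maps
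\[
i,\ \varepsilon_\ell\colon\DR(\bs)\longrightarrow\DR(\bs,\by;D),
\]
where $i$ is the inclusion. Define $H$ to be zero in degree $0$, and put
\[
H(\bs^be_\bs)=\pi(G_b)\qquad(b\ge1).
\]
Since $d(\bs^b)=[b]\bs^be_\bs$, we have $i-\varepsilon_\ell=Hd$ in degree $0$. In degree $1$,
\[
[b]\,(i-\varepsilon_\ell)(\bs^be_\bs)=d(i-\varepsilon_\ell)(\bs^b)=[b]\,dH(\bs^be_\bs),
\]
and $[b]$ is a non-zero-divisor on $D$. So $H$ is a homotopy. Finally, $\bs^p\in D$ is a lift of $(1-\by)^p$. Hence the second assertion of Proposition~\ref{prop:key} shows that $H$ is local.
\end{proof}

\section{From Hochschild homology to prismatic cohomology}

\subsection{The comparison on the torus}

Choose a symplectic basis of $M$, and let $\mathbf S$ be a corresponding monomial coordinate system. Applying $L\eta_{Q-1}$ to $\kappa_T\iota$ gives an isomorphism
\begin{equation}\label{eq:PhiT}
\Phi_T\colon Q\Omega_\fX|_{\bar T}\cong\DR(\mathbf S)\longrightarrow L\eta_{Q-1}(\cHH[-2d])|_{\bar T}.
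\end{equation}
Each chart $U_j$ comes with its own basis, so we need the following lemma.

\begin{lemma}\label{lem:torus}
The morphism $\Phi_T$ in $D(\bar T,B)$ is independent of these choices.
\end{lemma}

\begin{proof}
Let $b\in M$ act on any $\TT$-bimodule by conjugation by $\hat z^b$. The map \eqref{eq:PhiT} factors as
\[
Q\Omega_\fX|_{\bar T}\longrightarrow L\eta_{Q-1}R\Gamma(M,\cO)\longrightarrow L\eta_{Q-1}R\Gamma(M,\cA)\longrightarrow L\eta_{Q-1}(\cHH[-2d])|_{\bar T}.
\]
The first arrow is independent of the choices by Lemma~\ref{lem:monomial}.

The second arrow is induced by the map which sends a monomial to the ordered monomial in the $\ell$-th powers of the generators. We claim that it is also induced by $\bz^a\mapsto\hat z^{\ell a}$, which involves no choice. It suffices to treat one hyperbolic plane. There the two maps differ on $\bu^a\by^b$ by the factor $\mu^{ab}$, where $\mu=v^{\ell^2}$. Note that $\mu\equiv1$ modulo $\fm$ and $\mu^2=Q^\ell$.

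The summand of $\DR(\bu,\by)$ with exponents $(a,b)$ is the Koszul complex on $[a],[b]$. So we obtain a local homotopy once we write
\[
\mu^{ab}-1=\alpha(a,b)\,[a]+\beta(a,b)\,[b]
\]
with continuous functions $\alpha,\beta\colon\ZZ_p^2\to B$. If $p$ is odd or $b$ is even, then $\mu^{ab}=(Q^a)^{\ell b/2}$, and we take
\[
\alpha=(Q-1)\sum_{i\ge1}\binom{\ell b/2}{i}(Q^a-1)^{i-1},\qquad\beta=0 .
\]
If $p=2$ and $b$ is odd, then $[b]$ is a unit, and we take $\alpha=0$ and $\beta=(\mu^{ab}-1)/[b]$. This proves the claim.

The third arrow is induced by $\kappa_T$, whose formulas make sense for every $\TT$-bimodule. It therefore comes from an isomorphism
\[
R\Gamma(M,\TT\otimes_\Lambda\TT^{\mathrm{op}})\cong\TT[-2d]
\]
in the derived category of bimodules. Two such isomorphisms differ by a central unit of $\TT$, that is, by a unit of $\Lambda$. To evaluate this unit, take coefficients in $\TT$. The wedge product of all the $e_x$ defines a class in $H^{2d}(M,\TT)$ which is the same for all symplectic bases. By the last formula for $\kappa_T$, it maps to the class of $1$ in $\HH_0(\TT)$. The constant term is a trace taking the value $1$ on this class, so the unit is $1$.
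\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For each $j$, the functions $\bu,\bw$ of Setting~\ref{set:chart}, together with the coordinates from $M'$, form a coordinate system on $\bar U_j$. By Lemma~\ref{lem:summand} and Proposition~\ref{prop:charts}, applying $L\eta_{Q-1}$ to $\kappa_U\iota$ gives an isomorphism
\[
\Phi_j\colon Q\Omega_\fX|_{\bar U_j}\longrightarrow L\eta_{Q-1}(\cHH[-2d])|_{\bar U_j}.
\]
Restrict to $\bar T$ and pass to the coordinates $(\bu,\by)$. On the source, the change of coordinates is $\rho_\ell$, by Proposition~\ref{prop:change}. On the target it is also $\rho_\ell$, by Proposition~\ref{prop:restriction} and Lemma~\ref{lem:summand}. So $\Phi_j|_{\bar T}$ is the map \eqref{eq:PhiT} for the basis attached to $j$. By Lemma~\ref{lem:torus}, it equals $\Phi_T$.

Suppose that $\Phi_T$ has been extended to an isomorphism over $V=\bar T\cup\bar U_1\cup\dots\cup\bar U_{j-1}$. We have $V\cap\bar U_j=\bar T$, and there the extension agrees with $\Phi_j$. By the Mayer--Vietoris sequence for $R\mathrm{Hom}$, both are restrictions of one morphism over $V\cup\bar U_j$. That morphism is an isomorphism because it is one locally. Induction on $j$ completes the proof.
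\end{proof}

\subsection{Rigidity}

From now on $\fm=(p,v-1)$, so $\ell=1$ and we drop the bold letters.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Hensel's lemma, $f_j$ has a root in $1+(v-1)B$. So $f_j$ is a unit times $1-c_jy$, for a unique $c_j\in1+(v-1)B$. The unit does not affect the completed algebra. Thus the new quantization is obtained from the old one by replacing $\tau_j$ with $c_j\tau_j$, and Section~\ref{sec:HH} applies to it with $c_jy$ in place of $y$.

Suppose that every $c_j$ lies in $q^{\ZZ_p}$. Then $\phi(c_j\tau_j)=(c_j\tau_j)^p$ and $c_j\tau_j\equiv\tau_j$ modulo $q-1$. The replacement changes neither $\phi$, nor $\fX$, nor $\Phi_T$. So Theorem~\ref{thm:A} gives the extension.

Conversely, suppose that $\Phi_T$ extends. Fix $j$ and $i\ge1$, and put $c=c_j$ and $b=p^i$. For the new quantization, $w^b$ is a $0$-cocycle of $\DR(u,w)$ modulo $\xi_i$. Its restriction to $\bar T$ is
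\begin{equation}\label{eq:section}
u^{-b}P_b(cy)\equiv u^{-b}(1-c^by^b)\pmod{\xi_i}.
\end{equation}
By assumption, \eqref{eq:section} is then also the restriction of a class in $H^0(\bar U_j,q\Omega_\fX/\xi_i)$. By Proposition~\ref{prop:change}, such restrictions are computed by $\rho$. In degree zero, the image of $\rho$ is the completion of the original algebra $\UU_j$. So by \eqref{eq:U}, the coefficient of $u^{-b}$ in \eqref{eq:section} vanishes at $y=1$. We conclude that
\[
c^{p^i}\equiv1\pmod{\xi_i}\qquad\text{for all }i\ge1.
\]

The rest is a standard rigidity argument for the formal multiplicative group. Let $\zeta$ be a $p$-power root of unity with $\zeta^2\ne1$. The value of $c$ at $v=\zeta$ lies in a domain, so the congruence shows that it is a power of $\zeta^2$. A non-zero element of $\ZZ_p[[v-1]]$ vanishes at only finitely many $\zeta$. Hence $c$ does not involve $\tau_1,\dots,\tau_n$, and $c=c(v)\in\ZZ_p[[v-1]]$.

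Galois conjugation gives $c(\zeta^{1+p})=c(\zeta)^{1+p}$ for all these $\zeta$, and therefore $c(v^{1+p})=c(v)^{1+p}$. The series $L(x)=\log c(e^x)\in\QQ_p[[x]]$ then satisfies $L((1+p)x)=(1+p)L(x)$, so it is linear. Thus $c=v^\alpha$ with $\alpha=c'(1)\in\ZZ_p$. If $p=2$, then $\alpha$ is even because $c(\zeta)$ is a power of $\zeta^2$. In all cases $c\in q^{\ZZ_p}$.
\end{proof}

\subsection{Global models and periods}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
The complexes \eqref{eq:koszul} for $\UU_j$ and $\TT$ consist of free $\Lambda$-modules. Both algebras are commutative modulo $q-1$, so all differentials are divisible by $q-1$. Hence $L\eta_{q-1}$ divides the differentials by $q-1$ and commutes with completion. The completed complexes are the sections over $\bar U_j$ and $\bar T$ of the complexes of sheaves representing $L\eta_{q-1}(\cHH[-2d])$. The terms of the latter have no higher cohomology on these affine opens. By Mayer--Vietoris, the completion of $K$ is $R\Gamma(\bar X,L\eta_{q-1}(\cHH[-2d]))$. Now apply Theorem~\ref{thm:A}.
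\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
An element $a\in\bigcap_j\UU_j$ is a global section of $\cA$. The inclusion of $\cA$ as the Hochschild $0$-chains gives a class in $H^2(\bar X,\cHH[-2])$. Since $\cHH[-2]$ lies in degrees at most $2$, multiplication by $(q-1)^2$ defines a map from it to $L\eta_{q-1}(\cHH[-2])$; see \cite[Lemma~6.9]{BMS}. Applying this map and then $\Phi^{-1}$ defines $\cl(a)$.

By the formula for $\kappa_T$, the restriction of $\cl(a)$ to $\bar T$ is represented by $\gamma_u(a)\,e_u\wedge e_y$. So $\Res\cl(a)=\Tr(a)$, where $\Tr$ denotes the coefficient of $\hat z^0$.

By \cite[Theorem~1.2(2)]{DM}, a quantum theta function which is a Laurent polynomial remains one after every mutation. It therefore lies in each $\UU_j$. Wall-crossing acts by conjugation, so the trace of a product of theta functions is the same in every chamber. Finally, \cite[Theorem~A and Section~3.5]{KSU} state that
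\[
\sum_{\beta,g}N^\beta_{g,\vartheta}\,\hbar^{2g}\prod_jt_j^{\beta\cdot E_j}
\]
is the average of $\Tr(\hat\vartheta_{r_{\omega(1)}}\cdots\hat\vartheta_{r_{\omega(s)}})$ over the cyclic orders $\omega$. Since $\Tr$ is a trace, this equals the average over all of $S_s$.
\end{proof}

\end{document}
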